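# An elementary proof that the pseudohermitian scalar curvature is a submersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Ho proved that the scalar curvature, as a function of a partially integrable CR structure and a contact form on a compact manifold, is a submersion wherever the adjoint of its linearization is injective. We give a short proof. A finite-rank change of variables reduces the problem to one scalar second-order equation with invertible linearization. We use no formula for the variation of the CR structure, no fourth-order operator, no pseudodifferential calculus and no quoted subelliptic estimate.

## 1. Introduction

Let $(M^{2n+1},\xi)$ be a closed contact manifold with contact form $\theta$. Let $\mathcal K$ be the space of positive multiples of $\theta$. Let $\mathcal C$ be the space of strictly pseudoconvex, partially integrable CR structures, that is, of smooth complex structures $J$ on $\xi$ for which $d\theta(\cdot,J\cdot)$ is symmetric and positive definite. The Matsumoto–Tanaka–Webster scalar curvature [Ma] is a map
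$$R:\mathcal C\times\mathcal K\to C^\infty(M).$$
The pair $(J,\theta)$ is called *$R$-singular* if the formal adjoint $\Gamma$ of the linearization $DR$ at $(J,\theta)$ has nontrivial kernel in $C^\infty(M)$.

**Theorem 1** (Case–Ho [CH, Theorem 1.1]). *If $(J,\theta)$ is not $R$-singular, then $R$ is a submersion at $(J,\theta)$. In particular, every $\psi$ in some neighbourhood of $R^{J,\theta}$ in $C^\infty(M)$ is the scalar curvature of a pair in $\mathcal C\times\mathcal K$.*

We prove "submersion" in the strong sense: in a suitable smooth chart of the Fréchet manifold $\mathcal C\times\mathcal K$, the map $R$ is the projection onto a factor.

### The previous proof

The only earlier proof I know is that of [CH], which follows the Riemannian argument of Fischer and Marsden [FM]. It has four stages.

1. Linearize the connection and curvature with respect to $J$, obtaining explicit formulas for $DR$ and $\Gamma$.
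2. Use commutator identities to compute and factor the leading part of the fourth-order operator $DR\circ\Gamma$.
3. Apply the parametrix, composition and splitting theorems of the Heisenberg calculus [BG].
4. Invoke the implicit function theorem. The passage from Banach spaces to $C^\infty$ is not spelled out there.

### What is new

The proof below removes stages 1–3 and carries out stage 4 in full. Write
$$DR(E,w)=BE+Lw,$$
where $E$ varies the CR structure and $w$ varies the contact form. The operator $L$ is a sublaplacian plus a potential. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel. The key observation is that, whatever the operator $B$ may be,
$$\ker\Gamma=0\quad\Longrightarrow\quad L+BB^*\Pi\ \text{ is invertible}.$$
So the only operator that needs analysis is the sublaplacian. We treat it directly, by difference quotients along contact flows.

The argument gives an explicit chart. It also shows that only a fixed $(\dim\ker L)$-dimensional family of CR structures is needed to realize all nearby $\psi$.

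The reduction is of Lyapunov–Schmidt type. Supplementing conformal changes by finitely many other deformations is a device used by Corvino and Schoen [CS] for the Einstein constraints; see also [LLU, Lemma 3.3]. Regularity for the sublaplacian is classical [KN, Hö, FS], and we prove what we need for completeness. That proof adapts Nirenberg's difference quotients [Ni]. Contact vector fields play the role that right-invariant fields play on the Heisenberg group.

### Tools

From CR geometry we use the definition of $R$ and its transformation law under a change of contact form. From analysis we use the Riesz, closed graph, Rellich and Sobolev theorems, the Fredholm alternative, the implicit function theorem in Banach spaces, and two other standard facts. Here $H^s$ is the ordinary $L^2$ Sobolev space of integer order $s\geq0$.

* **Friedrichs' lemma** [Fr]. For smooth vector fields $X_1,\dots,X_N$, smooth functions are dense in $\{u\in L^2: X_ju\in L^2\text{ for all }j\}$ with its graph norm.
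* **Composition** [Pa]. For $s\ge n+1>\frac12\dim M$, the space $H^s\subset C^0$ is an algebra. If $F$ is smooth on an open set, then $u\mapsto F(\cdot,u)$ is a smooth map into $H^s$, defined on those $u\in H^s$ whose graph lies in that set. The same holds for sections of vector bundles.

Functions are real valued. Integrals and adjoints are taken with respect to $\theta\wedge d\theta^n$.

## 2. The equation

Fix $(J,\theta)$. Let $\mathcal E$ be the space of smooth endomorphisms of $\xi$ that anticommute with $J$ and are symmetric for $d\theta(\cdot,J\cdot)$. It is the space of sections of a vector bundle. The usual chart of $\mathcal C$ is $E\mapsto J_E=J\exp(-JE)$ for $E\in\mathcal E$, with inverse $J'\mapsto J\log(-JJ')$. On $\mathcal C\times\mathcal K$ we use the coordinates
$$(E,w)\longmapsto\bigl(J_E,(1+w)^{2/n}\theta\bigr),\qquad E\in\mathcal E,\quad w\in C^\infty(M),\quad w>-1 .$$

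Let $R_E$ be the scalar curvature of $(J_E,\theta)$. In a local frame, the connection coefficients are smooth functions of $E$ and its first derivatives. Hence **$R_E(x)$ is a smooth function of the 2-jet of $E$ at $x$**. This is all we need to know about $R_E$.

The transformation law for $\hat\theta=e^\Upsilon\theta$ is [Ma, §3]
$$e^\Upsilon\hat R=R-(n+1)\Delta_b\Upsilon-n(n+1)\Upsilon_\gamma\Upsilon^\gamma .$$
Put $p=1+\frac2n$ and $\Lambda_E=-(2+\frac2n)\Delta_b^{J_E,\theta}$. With $\Upsilon=\frac2n\log(1+w)$, the law takes its familiar Yamabe form
$$R(E,w)=(1+w)^{-p}\bigl(\Lambda_Ew+R_E\,(1+w)\bigr).\tag{1}$$

The operator $-\Delta_b^{J_E,\theta}$ is associated with the form $\int\langle du|_\xi,dv|_\xi\rangle_E$, where $\langle\ ,\ \rangle_E$ is dual to the metric $d\theta(\cdot,J_E\cdot)$. Choose sections $X_1,\dots,X_N$ spanning $\xi$ at every point, and sections $\eta^j$ of $\xi^*$ with $\sum\eta^j\otimes X_j=\mathrm{id}_\xi$. Then
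$$\Lambda_E=\sum_{i,j}X_i^*\,a^{ij}(E)\,X_j,\qquad a^{ij}(E)=(2+\tfrac2n)\langle\eta^i,\eta^j\rangle_E ,\tag{2}$$
and $a^{ij}(E)(x)$ is a smooth function of $(x,E(x))$.

Let $B$ be the linearization of $E\mapsto R_E$ at $0$. It is a linear differential operator with smooth coefficients. By (1),
$$DR(E,w)=BE+Lw,\qquad L=\Lambda_0-\tfrac2nR_0 .$$
Since $L$ is formally self-adjoint,
$$\ker\Gamma=\{f\in C^\infty(M): B^*f=0\text{ and }Lf=0\}.\tag{3}$$

## 3. The sublaplacian

A vector field is *contact* if its flow preserves $\xi$. For each $h\in C^\infty(M)$, the equations
$$\theta(Y)=h,\qquad d\theta(Y,\cdot)|_\xi=-dh|_\xi$$
define a vector field $Y$, which is contact by Cartan's formula. The values of $h$ and $dh$ at a point can be prescribed freely. By compactness, there are therefore finitely many contact fields $Y_k$ that span $TM$ at every point.

For integers $s\geq 0$, define the following spaces with their graph norms:
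$$W^s=\{u\in H^s: X_ju\in H^s\text{ for all }j\},$$
$$Z^0=(W^0)^*,\qquad Z^{s+1}=\{f\in Z^s: Y_kf\in Z^s\text{ for all }k\}.$$
By Friedrichs' lemma, $Z^0$ is a space of distributions, so the last definition makes sense. All these spaces are complete and embed continuously in the distributions. By the closed graph theorem, a differential operator that maps one of them into another is bounded. The inclusion $W^{s+1}\subset W^s$ is compact by Rellich's theorem, and $\bigcap_sW^s=C^\infty(M)$ with its usual topology.

Let $\mathcal D$ be the set of operators $X+c$, with $X$ a smooth section of $\xi$ and $c\in C^\infty(M)$. Let $\mathcal D^2$ be the set of finite sums of products $DD'$ with $D,D'\in\mathcal D$. Both sets are preserved by taking formal adjoints and by taking commutators with contact fields. The set $\mathcal D^2$ contains $\mathcal D$ and each $\Lambda_E$. It also contains every vector field, since $TM=\xi+[\xi,\xi]$.

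Because the $Y_k$ span $TM$ and $[X_j,Y_k]\in\mathcal D$, we have
$$W^{s+1}=\{u\in W^s: Y_ku\in W^s\text{ for all }k\}.\tag{4}$$

Every $D\in\mathcal D$ maps $W^s$ to $H^s$. It also maps $H^s$ to $Z^s$. For $s=0$ this follows by duality, and for larger $s$ it follows by induction from $Y_kD=DY_k+[Y_k,D]$. Thus
$$\mathcal D\,H^s\subset Z^s,\qquad \mathcal D^2\,W^s\subset Z^s,\qquad W^s\subset Z^{s+1}.\tag{5}$$
The last inclusion holds because $1$ and the $Y_k$ belong to $\mathcal D^2$.

**Lemma 2.** *For every $E\in\mathcal E$ and $s\ge0$, the operator $P=1+\Lambda_E:W^s\to Z^s$ is an isomorphism.*

*Proof.* The bilinear form of $P$ is an equivalent inner product on $W^0$, so the case $s=0$ is the Riesz representation theorem.

Next let $u\in W^0$ with $f=Pu\in Z^1$, and let $Y$ be one of the $Y_k$. We claim that $Yu\in W^0$. Let $U_t$ be pullback by the flow of $Y$, for $|t|\le1$. The flow preserves $\xi$, so for $D\in\mathcal D$ the operator $U_tDU_t^{-1}$ lies in $\mathcal D$ and has coefficients smooth in $(t,x)$. It follows that $U_t$ is uniformly bounded on $W^0$, and by duality on $Z^0$. It also follows that $P_t=U_tPU_t^{-1}$ satisfies $\|P_t-P\|_{W^0\to Z^0}=O(|t|)$. Now, as distributions,
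$$P(U_tu-u)=(U_tf-f)+(P-P_t)U_tu=\int_0^tU_rYf\,dr+(P-P_t)U_tu .$$
The right side is $O(|t|)$ in $Z^0$. By the case $s=0$, the quotients $(U_tu-u)/t$ are bounded in the Hilbert space $W^0$. They converge to $Yu$ as distributions, so $Yu\in W^0$.

Finally, assume the lemma for $s$ and let $f\in Z^{s+1}$. Then $u=P^{-1}f\in W^s$, and $Y_ku\in W^0$ by the claim. By (5),
$$P(Y_ku)=Y_kf+[P,Y_k]u\in Z^s .$$
The inductive hypothesis and the injectivity of $P$ on $W^0$ give $Y_ku\in W^s$. By (4), $u\in W^{s+1}$. ∎

**Corollary 3.** *Let $E\in\mathcal E$.*

(a) *For $c\in C^\infty(M)$, the operator $\Lambda_E+c:W^s\to Z^s$ is Fredholm of index zero.*

(b) *If $w\in W^{n+1}$ satisfies $\Lambda_Ew=F(\cdot,w)$, where $F$ is smooth near the graph of $w$, then $w$ is smooth.*

*Proof.* By (5) and Lemma 2, $P^{-1}$ maps $W^s$ boundedly into $W^{s+1}$. So $P^{-1}(\Lambda_E+c)=1+P^{-1}(c-1)$ is a compact perturbation of the identity of $W^s$. This proves (a).

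For (b), suppose $w\in W^s$ with $s\ge n+1$. The composition property and the chain rule give $F(\cdot,w)\in W^s$. Hence $w=P^{-1}(w+F(\cdot,w))\in W^{s+1}$, and we iterate. ∎

## 4. Proof of Theorem 1

Put $m=n+1$. By Corollary 3, the kernel $K$ of $L$ on $W^m$ is finite-dimensional and consists of smooth functions. Let $\Pi$ be the $L^2$-orthogonal projection onto $K$, and set
$$S=B^*\Pi:L^2(M)\to\mathcal E .$$
This operator has finite rank, and its values are smooth. We will show that
$$\Theta(E,w)=\bigl(E-Sw,\ R(E,w)\bigr)\tag{6}$$
is a smooth diffeomorphism between neighbourhoods of $(0,0)$ and $(0,R_0)$ in $\mathcal E\times C^\infty(M)$. This proves the theorem, because $R\circ\Theta^{-1}$ is the projection onto the second factor.

**Step 1: $L+BS:W^m\to Z^m$ is invertible.** By Corollary 3(a) it is Fredholm of index zero, so it suffices to prove injectivity. Suppose $Lw+BSw=0$, and pair this equation with the smooth function $f=\Pi w$. Since $Lf=0$,
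$$0=\langle w,Lf\rangle+\langle BB^*f,f\rangle=\|B^*f\|_{L^2}^2 .$$
By (3), $f\in\ker\Gamma=\{0\}$. Then $Sw=0$, so $Lw=0$, and therefore $w=\Pi w=0$.

**Step 2: solving the equation.** Define
$$\Phi(A,\psi,w)=\Lambda_{A+Sw}\,w+R_{A+Sw}\,(1+w)-\psi\,(1+w)^p .$$
By (1), for smooth arguments,
$$\Theta(E,w)=(A,\psi)\iff E=A+Sw\ \text{ and }\ \Phi(A,\psi,w)=0.\tag{7}$$
For every $s\ge m$, the map $\Phi$ is smooth into $Z^s$ as a function of
$$A\in H^{s+2},\qquad\psi\in H^s,\qquad w\in W^s\text{ with }w>-1 .$$
Indeed, $a^{ij}(E)$ and $R_E$ depend smoothly on $E\in H^{s+2}$ as elements of the algebra $H^s$, and we apply (2) and (5). Moreover,
$$\Phi(0,R_0,0)=0,\qquad\partial_w\Phi(0,R_0,0)=L+BS .$$

By Step 1, the implicit function theorem applies with $s=m$. It gives open neighbourhoods $\mathcal U\subset H^{m+2}\times H^m$ of $(0,R_0)$ and $\mathcal V\subset\{w\in W^m:w>-1\}$ of $0$, such that the zero set of $\Phi$ in $\mathcal U\times\mathcal V$ is the graph of a smooth map $\omega:\mathcal U\to\mathcal V$. After shrinking $\mathcal U$, the derivative $\partial_w\Phi:W^m\to Z^m$ is invertible along this graph.

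**Step 3: smoothness.** Let $\mathcal U^\infty$ be the set of smooth elements of $\mathcal U$. It is open in $\mathcal E\times C^\infty(M)$. Take $(A,\psi)\in\mathcal U^\infty$ and $w=\omega(A,\psi)$. The tensor $E=A+Sw$ is smooth, because $S$ takes smooth values. So
$$\Lambda_Ew=\psi(1+w)^p-R_E(1+w)$$
is an equation with smooth coefficients, and $w$ is smooth by Corollary 3(b).

To see that $w$ depends smoothly on the data, fix $s\geq m$. At the smooth point $(A,\psi,w)$, the operator $\partial_w\Phi:W^s\to Z^s$ is the sum of $\Lambda_E$, multiplication by a smooth function, and a finite-rank operator factoring through $S$. It has index zero by Corollary 3(a). It is injective because $W^s\subset W^m$. Hence it is invertible.

The implicit function theorem at level $s$ now gives a smooth $W^s$-valued solution map near $(A,\psi)$. By uniqueness in $\mathcal U\times\mathcal V$, this map agrees locally with $\omega$. Thus $\omega:\mathcal U^\infty\to W^s$ is smooth for every $s$, which means that $\omega:\mathcal U^\infty\to C^\infty(M)$ is smooth.

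By (7), the smooth map $\Theta$ sends the open set of smooth pairs
$$\{(E,w): w\in\mathcal V,\ \Theta(E,w)\in\mathcal U^\infty\}$$
bijectively onto $\mathcal U^\infty$. Its inverse is the smooth map
$$(A,\psi)\longmapsto\bigl(A+S\omega(A,\psi),\ \omega(A,\psi)\bigr).\qquad∎$$

The chart (6) gives the following consequences at once.

**Corollary 4.** *Suppose $(J,\theta)$ is not $R$-singular.*

(a) *Every smooth $\psi$ sufficiently close to $R_0$ in $H^{n+1}$ is the scalar curvature of a smooth pair $(J_E,\tilde\theta)$ with $E$ in the fixed finite-dimensional space $B^*K$.*

(b) *Every $(E,w)\in\ker DR$ is tangent to a smooth path through $(J,\theta)$ along which the scalar curvature equals $R_0$.*

*Proof.* For (a), take $\Theta^{-1}(0,\psi)$. For (b), take $t\mapsto\Theta^{-1}\bigl(t(E-Sw),R_0\bigr)$. ∎

## 5. A remark on scope

The arXiv text of [CH] also contains a partial rigidity statement, Theorem 1.2, which is independent of the theorem above and is not reproved here. It concerns families of compact integrable structures with $n\geq2$ and $R\ge0$ that start at a torsion-free, scalar-flat structure. It asserts in particular that $E=\dot J$ is parallel if $\nabla^\gamma E_{\gamma\alpha}=0$. One step of its proof uses flatness rather than scalar-flatness, and the following example shows that some extra hypothesis is needed.

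Let $q\ne0$ be a holomorphic quadratic differential on a closed hyperbolic surface $(\Sigma,g)$. The tensor $\operatorname{Re}q$ is trace-free and divergence-free, so $g+t\operatorname{Re}q$ has the curvature and area form of $g$ up to $O(t^2)$. Uniformization and Moser's theorem correct it by $O(t^2)$ to a family of hyperbolic metrics $g_t$ with a fixed area form.

The products of $(\Sigma,g_t)$ with the unit sphere $S^2$ are scalar-flat Kähler surfaces with a common Kähler form $\Omega$, and $[\Omega/2\pi]$ is integral. The associated circle bundle carries a family $(J_t,\theta)$ of integrable, torsion-free, scalar-flat structures. Here $E_{\alpha\beta}$ is a nonzero constant multiple of the pullback of $q$. So $\nabla_{\bar\gamma}E_{\alpha\beta}=0$, and hence $\nabla^\gamma E_{\gamma\alpha}=0$. But $E$ is not parallel, because $q$ has zeros.
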